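\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{alphathm}{Theorem}
\renewcommand{\thealphathm}{\Alph{alphathm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\epsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ro}[2]{|#1\rangle\langle #2|}

\begin{document}

\title{Free graph C$^*$-algebras, ping-pong, and a short proof of the
structure theorem}
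\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hartglass's structure theorem for the
C$^*$-algebra $\cS(\Gamma,\mu)$ of a finite weighted graph. The theorem says
in particular that the ideal generated by the edges is simple, has a unique
tracial state and stable rank one, and has its $K_0$-group ordered by the
trace. We show that every edge determines a corner of $\cS(\Gamma,\mu)$ lying
inside a scalar-valued free product, and we deduce all four properties from
one ping-pong lemma. No structure theorem for free products, Haagerup-type
inequality, or result on selflessness is used.
\end{abstract}

\section{Introduction}

Weighted graphs form a link between subfactor theory and free probability.
Guionnet, Jones, and Shlyakhtenko \cite{GJS} identified the factors arising
from a finite-depth planar algebra by attaching an operator-valued semicircular
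element \cite{Shl} to each edge of its principal graph. Hartglass and Penneys
\cite{HP1,HP2} introduced the corresponding C$^*$-algebra $\cS(\Gamma,\mu)$,
and Hartglass \cite{Har} then determined its structure for an arbitrary
weighting.

Throughout, $\Gamma$ is a finite, connected, undirected graph with at least
two edges. Loops and multiple edges are allowed, and $\mu$ is a strictly
positive function on the vertex set $V$. The algebra $\cS=\cS(\Gamma,\mu)$ is
generated by a projection $p_\alpha$ for each vertex and a self-adjoint
element $X_e$ for each edge. It has a faithful trace with
$\Tr(p_\alpha)=\mu(\alpha)$. Let $n_{\alpha,\beta}$ be the number of edges
joining $\alpha$ to $\beta$, a loop being counted once, and put
\[
\sigma(\alpha)=\sum_{\beta\in V}n_{\alpha,\beta}\,\mu(\beta),\qquad
V_>=\{\mu>\sigma\},\qquad V_==\{\mu=\sigma\},\qquad V_\geq=V_>\cup V_= .
\]
We give a new proof of the main structure theorem of \cite{Har}, which is
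Theorem A there.

\begin{alphathm}[Hartglass]\label{thm:A}
Let $I$ be the closed ideal of $\cS$ generated by the elements $X_e$. Then
$p_\alpha\in I$ if and only if $\alpha\notin V_\geq$. Such vertices exist, and
each such $p_\alpha$ generates $I$. Moreover:
\begin{enumerate}[(1)]
\item $I$ is simple, with a unique tracial state and stable rank one.
\item There are projections $r_\gamma\leq p_\gamma$ with
$\Tr(r_\gamma)=\mu(\gamma)-\sigma(\gamma)$ such that
\[
\cS=\cI\oplus\bigoplus_{\gamma\in V_>}\C r_\gamma .
\]
Here $\cI$ is unital, contains $I$, has the same strong closure as $I$ on
$L^2(\cS,\Tr)$, and satisfies $\cI/I\cong\C^{V_=}$. The ideal $I$ is unital
exactly when $V_=$ is empty, and then $I=\cI$.
\item $K_1(I)=0$, the classes $[p_\alpha]$ with $\alpha\notin V_\geq$ form a
basis of the abelian group $K_0(I)$, and
$K_0(I)^+=\{x\in K_0(I):\Tr(x)>0\}\cup\{0\}$.
\end{enumerate}
Consequently, $\cS$ is simple with a unique tracial state exactly when
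$V_\geq$ is empty.
\end{alphathm}

The proof in \cite{Har} locates $I$ by induction along the graph. It then
separates three configurations at a vertex of least weight, and goes through
them again to find the positive cone. It relies on theorems about free
products due to Avitzour \cite{Avi}, Dykema \cite{Dyk},
Dykema--Haagerup--R{\o}rdam \cite{DHR}, and Dykema--R{\o}rdam \cite{DR}, and
on amalgamated versions from \cite{Iva,HP2}.

We avoid this by asking only that a corner of $\cS$ be \emph{contained} in a
scalar-valued free product. That happens at the lighter end of every edge
(Lemma \ref{lem:corner}), and it is enough because of the following theorem.
Recall that a unitary $u$ is \emph{Haar} if $\tau(u^n)=0$ for all $n\neq0$.

\begin{alphathm}\label{thm:B}
Let $B$ be a unital C$^*$-algebra with a faithful tracial state $\tau$,
generated by free unital C$^*$-subalgebras $B_1$ and $B_2$. Let $A\subset B$
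be a separable C$^*$-subalgebra containing a Haar unitary of $B_1$ and a
non-scalar element of $B_2$. Then:
\begin{enumerate}[(1)]
\item $A$ is simple and $\tau$ is its only tracial state.
\item $A$ has stable rank one.
\item If $p,q\in M_m(A)$ are projections with
$\sum_i\tau(p_{ii})<\sum_i\tau(q_{ii})$, then $p$ is equivalent to a
subprojection of $q$.
\end{enumerate}
\end{alphathm}

The statement of Theorem \ref{thm:B} follows from recent work. Klisse and
Pagliero \cite[Corollary E]{KP} show that $A\subset B$ is a selfless inclusion
in the sense of \cite{HKPR}, and Robert's theorem \cite[Theorem 3.1]{Rob} then
gives (1)--(3). That route embeds a larger reduced free product in an
ultrapower of $A$, and still needs the earlier theorems on stable rank and
comparison in free products. Our proof is direct. Each of (1)--(3) takes a
paragraph or two once the two relations of Lemma \ref{lem:pingpong} are in
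hand.

Section \ref{sec:free} recalls the construction of $\cS$ and computes its
$K$-groups. Section \ref{sec:pingpong} proves Theorem \ref{thm:B}, and Section
\ref{sec:ideal} proves Theorem \ref{thm:A}. Beyond standard C$^*$-algebra
theory and $K$-theory, we use only the universal property of the Toeplitz
algebra and the invariance of stable rank one and ordered $K_0$ under passage
to a full corner. The results of \cite{Har} on laws of polynomials are not
considered here.

\subsection{Acknowledgements}

Several ideas below are borrowed. Lemma \ref{lem:K} and its proof are due to
Pimsner \cite{Pim} and Germain \cite{Ger}; see also \cite{HP1}. Lemma
\ref{lem:law} is the classical Jacobi matrix of the free Poisson law.
Splitting a corner by means of a polar decomposition comes from Dykema's
compression lemma \cite{Dyk}, which \cite{Har} uses when the polar part
belongs to $\cS$. Averaging goes back to Powers \cite{Pow}, and its use with
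a Haar unitary in a free factor to \cite{Dyk}. Compression relations like
those in Lemma \ref{lem:pingpong} appear in work of Hasegawa \cite{Has} and
are the basis of \cite{KP}, which also obtains them by conjugating with
unitaries from one factor. Cutting a unitary into two pieces with a ping-pong
projection is a device of Haagerup--Pisier \cite{HaP} and Ozawa \cite{Oza}.
Obtaining stable rank one from a spectral radius bound is the strategy of
\cite{DHR}, and our last step there is a variant of an argument of R{\o}rdam
\cite{Ror}.

\section{The free graph algebra}\label{sec:free}

\subsection{Constructing the algebra}

Replace each edge $e$ that is not a loop by two opposite oriented edges
$\e,\e^{\op}$, and each loop by one oriented loop $\e=\e^{\op}$. Write $s(\e)$
and $t(\e)$ for the source and target. Let $\cF$ be the Hilbert space with the
finite oriented paths as an orthonormal basis, the vertices being the paths of
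length zero. Let $p_\alpha$ project onto the paths starting at $\alpha$, and
let $\cC$ be the span of the $p_\alpha$. The operator $\ell(\e)$ puts $\e$ in
front of a path starting at $t(\e)$ and kills all other paths. Thus
\begin{equation}\label{eq:toeplitz}
p_{s(\e)}\ell(\e)=\ell(\e),\qquad
\ell(\e)^*\ell(\e')=\delta_{\e,\e'}\,p_{t(\e)} .
\end{equation}
The algebra $\cT=C^*(\cC,\ell(\e))$ is the universal C$^*$-algebra generated
by orthogonal projections $p_\alpha$ and elements $\ell(\e)$ satisfying
\eqref{eq:toeplitz}; see \cite{Pim} or \cite[Theorem 4.6.18]{BO}.

\begin{defn}
The algebra $\cS\subset\cT$ is generated by $\cC$ and the operators
\[
Y_\e=\sqrt{\mu(s(\e))}\,\ell(\e)+\sqrt{\mu(t(\e))}\,\ell(\e^{\op})^* .
\]
\end{defn}

We have $Y_\e=p_{s(\e)}Y_\e p_{t(\e)}$ and $Y_\e^*=Y_{\e^{\op}}$. The
generator $X_e$ of \cite{Har} is a positive multiple of $Y_\e+Y_\e^*$, so $I$
is the closed span of the nonempty products of the $Y_\e$. On the von Neumann
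algebra $\cM=\cS''$, define
\[
E(x)=\sum_\alpha\langle\alpha,x\alpha\rangle\,p_\alpha,\qquad
\Tr(x)=\sum_\alpha\mu(\alpha)\langle\alpha,x\alpha\rangle .
\]

We describe freeness as follows. Suppose $B_1$ and $B_2$ are subalgebras
containing the range of a conditional expectation, and call an element
\emph{centered} if its expectation is zero. A \emph{reduced word in
$(B_1,B_2)$} is a product
\[
x_0y_1x_1\cdots y_kx_k\qquad(k\geq1,\ x_i\in B_1,\ y_i\in B_2)
\]
in which every letter, except possibly $x_0$ and $x_k$, is centered. These
words and $B_1$ span the algebra generated by $B_1$ and $B_2$. The two algebras
are free precisely when all reduced words are centered.

Two standard facts come with the construction \cite{Shl,HP1}. We recall the
reasons for them.

First, \emph{$\Tr$ is a faithful normal trace on $\cM$, and
$\cF=L^2(\cS,\Tr)$}. Indeed, for a closed path, \eqref{eq:toeplitz} expresses
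$\Tr(Y_{\e_1}\cdots Y_{\e_n})$ as a sum over the non-crossing pairings that
match edges with their opposites. Each pairing contributes the product of the
weights of the vertices labelling its regions, so the sum is invariant under
rotation. The vector $\sum_\alpha\sqrt{\mu(\alpha)}\,\alpha$ implements $\Tr$
and is cyclic by induction on path length. Being tracial, it is separating.

Second, fix an edge $e$. Let $\cM_1$ be the von Neumann algebra generated by
$\cC$ and $X_e$, and $\cM_2$ the one generated by $\cC$ and the other $X_f$.
Then \emph{$\cM_1$ and $\cM_2$ are free with respect to $E$}. Indeed, a
centered element of $\cM_i$ sends any path that does not begin with an edge
belonging to $\cM_i$ into the closed span of the paths that do.

All the spectral information we need is in the next lemma.

\begin{lem}\label{lem:law}
Let $F$ be a nonempty set of oriented edges with source $\alpha$. Put
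\[
\Delta=\sum_{\e\in F}Y_\e Y_\e^*,\qquad a=\mu(\alpha),\qquad
b=\sum_{\e\in F}\mu(t(\e)).
\]
The spectrum of $\Delta$ in $p_\alpha\cS p_\alpha$ is
$[(\sqrt a-\sqrt b)^2,(\sqrt a+\sqrt b)^2]$, with $0$ added if $a>b$. Its law
under $\Tr$ has no atoms, except for an atom of mass $a-b$ at $0$ if $a>b$.
\end{lem}

\begin{proof}
Let $W=b^{-1/2}\sum_{\e\in F}\sqrt{\mu(t(\e))}\,\ell(\e)\ell(\e^{\op})$. Then
$W^*W=p_\alpha$ and
\[
\Delta=b\,p_\alpha+a\sum_{\e\in F}\ell(\e)\ell(\e)^*+\sqrt{ab}\,(W+W^*).
\]
On the orthonormal vectors $\alpha,W\alpha,W^2\alpha,\dots$, this is the Jacobi
matrix with diagonal $(b,a+b,a+b,\dots)$ and off-diagonal entries $\sqrt{ab}$.
The vector $\alpha$ is cyclic for this matrix and $\Tr$ is faithful, so the
matrix has the same spectrum as $\Delta$, and its eigenvalues are the atoms of
the law. It is a rank-one perturbation of a matrix with constant diagonals, so
its essential spectrum is the stated interval.

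By the constant-coefficient recurrence, a square-summable eigenvector is a
multiple of $(r^k)_{k\geq0}$ with $0<|r|<1$, and its eigenvalue is
$a+b+\sqrt{ab}\,(r+r^{-1})$. The first row requires this to equal
$b+\sqrt{ab}\,r$, that is, $r=-\sqrt{b/a}$. So an eigenvector exists exactly
when $a>b$. The eigenvalue is then $0$, with mass $a(1-r^2)=a-b$.
\end{proof}

\subsection{$K$-groups}

We include the proof of the following known lemma for completeness. It uses
the homotopy invariance and additivity of the maps that quasi-homomorphisms
induce on $K$-theory \cite[\S17.6]{Bla}.

\begin{lem}[\cite{Pim,Ger,HP1}]\label{lem:K}
The inclusion $\iota:\cC\to\cS$ induces an isomorphism on $K_0$ and $K_1$.
\end{lem}

\begin{proof}
Let $f_\gamma$ project onto the paths ending at $\gamma$, let $\Pi$ project
onto the paths of positive length, and let $\cK=\cK(\cF)$. For $x$ commuting
with all $f_\gamma$, put $\varphi(x)=\sum_\gamma xf_\gamma\otimes p_\gamma$.
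By \eqref{eq:toeplitz}, there is a homomorphism
$\psi:\cT\to\cB(\cF)\otimes\cC$ with $\psi(p_\alpha)=\varphi(p_\alpha\Pi)$ and
$\psi(\ell(\e))=\varphi(\ell(\e)\Pi)$. It agrees with $\varphi$ modulo
$\cK\otimes\cC$, so the pair $(\varphi,\psi)$ induces a map
$\chi:K_*(\cS)\to K_*(\cC)$. Since
$\varphi(p_\alpha)-\psi(p_\alpha)=\ro\alpha\alpha\otimes p_\alpha$, the map
$\chi\iota_*$ is the identity.

For $0\leq\theta\leq\pi/2$, set $\varphi_\theta(p_\alpha)=\varphi(p_\alpha)$ and
\[
\varphi_\theta(\ell(\e))=\psi(\ell(\e))
+\cos\theta\;\ro{\e}{t(\e)}\otimes p_{t(\e)}
+\sin\theta\;\ro{s(\e)}{t(\e)}\otimes\ell(\e).
\]
The three terms have ranges in paths of length at least two, one, and zero,
and \eqref{eq:toeplitz} follows. We obtain a point-norm continuous path of
homomorphisms $\cT\to\cB(\cF)\otimes\cT$. In $\varphi_\theta(Y_\e)$, the
coefficient of $\sin\theta$ is $\ro{s(\e)}{t(\e)}\otimes Y_\e$. Hence
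$\varphi_\theta$ maps $\cS$ into $\cB(\cF)\otimes\cS$, and agrees there with
$\psi$ modulo $\cK\otimes\cS$.

Now $\varphi_0=\varphi$, while $\varphi_{\pi/2}$ is the orthogonal sum of
$\psi$ and $x\mapsto\sum_{\alpha,\beta}\ro\alpha\beta\otimes p_\alpha xp_\beta$.
For a fixed vertex $\gamma$, the latter map is the corner embedding
$x\mapsto\ro\gamma\gamma\otimes x$ conjugated by the partial isometry
$\sum_\alpha\ro\alpha\gamma\otimes p_\alpha$. Therefore $\iota_*\chi$ is also
the identity.
\end{proof}

\section{Ping-pong in a free product}\label{sec:pingpong}

In this section we prove Theorem \ref{thm:B}. Represent $B$ faithfully on
$H=L^2(B,\tau)$, and let
\[
\cQ=\ell^\infty(\N,\cB(H))/c_0(\N,\cB(H)).
\]
This algebra contains $A$ as the constant sequences. If a bounded sequence in
$M_m(A)$ is invertible in $M_m(\cQ)$, then all but finitely many of its terms
are invertible in $M_m(\cB(H))$, and hence in $M_m(A)$. We write
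$P^\perp=1-P$.

\subsection{Two relations}

\begin{lem}\label{lem:pingpong}
There are projections $P_1,P_2,\dots$ and unitaries $U_1,U_2,\dots$ in $\cQ$,
each $U_j$ represented by a sequence of unitaries of $A$, such that
\begin{align}
P_iaP_j&=\delta_{i,j}\,\tau(a)P_i\qquad(a\in A),\label{eq:P}\\
P_j^\perp U_jP_j^\perp&=0.\label{eq:U}
\end{align}
\end{lem}

\begin{proof}
Let $R^\perp$ project onto the closed span of the alternating products of
centered elements whose first letter is in $B_1$. By freeness,
\begin{equation}\label{eq:R}
RxR=\tau(x)R\quad(x\in B_1),\qquad
R^\perp yR^\perp=\tau(y)R^\perp\quad(y\in B_2).
\end{equation}
Choose a Haar unitary $u\in A\cap B_1$ and a non-scalar unitary
$h\in A\cap B_2$. Since $\tau$ is faithful, $\lambda=\tau(h)$ satisfies
$|\lambda|<1$.

We claim that for $a\in B$ and $l,l'\geq1$,
\begin{equation}\label{eq:mix}
\big\|Ru^{-ln}au^{l'n}R-\delta_{l,l'}\tau(a)R\big\|\to0
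\qquad(n\to\infty).
\end{equation}
By Bessel's inequality, $\tau(xu^n)\to0$ as $|n|\to\infty$ for each $x\in B$.
Together with \eqref{eq:R}, this proves the claim for $a\in B_1$. By density,
it remains to treat a reduced word $a=x_0y_1\cdots y_kx_k$. With an error
tending to zero, we may replace $u^{-ln}x_0$ and $x_ku^{l'n}$ by their centered
parts. By \eqref{eq:R}, centered elements of $B_1$ map $RH$ into $R^\perp H$,
and centered elements of $B_2$ map $R^\perp H$ into $RH$. The modified word
therefore maps $RH$ into $R^\perp H$, which proves the claim.

For $k,n\geq1$, put $R_l=u^{ln}Ru^{-ln}$ and $h_l=u^{ln}hu^{-ln}$. The $R_l$
are mutually orthogonal by \eqref{eq:R}. Define
\[
P_j=R_{jk}+R_{jk+1}+\dots+R_{jk+k-1},\qquad
U_j=h_{jk}\,h_{jk+1}\cdots h_{jk+k-1}.
\]
If $\eta\perp R_lH$, then $h_l\eta\in\lambda\eta+R_lH$ by \eqref{eq:R}. Apply
the factors of $U_j$ one at a time to a vector $\xi\perp P_jH$. After $i$
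steps we have $\lambda^i\xi$ plus a vector in the sum of the ranges of the
$R_l$ used so far, and this is orthogonal to the range of the next one. Hence
\[
P_j^\perp U_jP_j^\perp=\lambda^kP_j^\perp .
\]
Let $(a_r)$ be dense in $A$. By \eqref{eq:mix}, we can choose $n=n(k)$ so that
$\|P_ia_rP_j-\delta_{i,j}\tau(a_r)P_i\|<1/k$ for all $i,j,r\leq k$. The
resulting sequences, indexed by $k$, define the required elements of $\cQ$.
\end{proof}

Note that the $P_j$ are mutually orthogonal, and that \eqref{eq:U} says
$U_jP_j^\perp=P_jU_jP_j^\perp$.

\subsection{Simplicity, stable rank, and comparison}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) Let $a\in A$ have trace zero, and put $a_j=U_j^*aU_j$. By \eqref{eq:P} and
\eqref{eq:U}, $P_j^\perp a_jP_j^\perp=0$, so $a_j=P_ja_j+P_j^\perp a_jP_j$.
Orthogonality of the $P_j$ gives
\[
\|a_1+\dots+a_m\|\leq2\sqrt m\,\|a\|.
\]
Passing to terms of the representing sequences, we see that for every $a\in A$
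the closed convex hull of the unitary orbit of $a$ contains $\tau(a)1$. So
every tracial state equals $\tau$. Since $\tau$ is faithful, every nonzero
closed ideal contains $1$.

\medskip
(2) We first show that \emph{if $x\in A$ and $\tau(x^*x)<1$, then $1-wx$ is
invertible for some unitary $w\in A$.} Let $U=U_1U_2$. Since
$P_2\leq P_1^\perp$, \eqref{eq:U} gives $P_1^\perp UP_2^\perp=0$. Write
$Ux=y+z$, where
\[
y=P_1Ux,\qquad z=P_1^\perp Ux=P_1^\perp UP_2x .
\]
By \eqref{eq:P}, $P_2xP_1=0$, and both $\|xP_1\|^2$ and $\|P_2x\|^2$ are at
most $\tau(x^*x)<1$. Thus $zy=0$ and $\|z\|<1$. The spectral radius of $y$
equals that of $xP_1U$, so it is also less than $1$. Hence
\[
1-Ux=(1-z)(1-y)
\]
is invertible in $\cQ$. A late term of the sequence representing $U$ serves as
$w$.

Now let $a\in A$ be non-invertible and let $\delta>0$. Put $b=(|a|-\delta)_+$
and $x=a(b+\delta)^{-1}$. Then $\|x\|\leq1$, $x^*xb=b$, and
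$\|a-xb\|\leq\delta$. The contraction $x$ is not unitary and $\tau$ is a
faithful trace, so $\tau(x^*x)<1$. Choose $w$ as above. Then
$w-x^*=(1-wx)^*w$ is invertible, and $(w-x^*)xb=(wx-1)b$. Therefore
\[
xb=(w-x^*)^{-1}(wx-1)\,b .
\]
This is an invertible element times a positive one, so it is a limit of
invertible elements. As $\delta$ was arbitrary, so is $a$.

\medskip
(3) A self-adjoint scalar matrix is unitarily equivalent to one with constant
diagonal: diagonalize it and conjugate by the Fourier matrix. After
conjugating $p$ and $q$ by scalar unitary matrices, we may therefore assume
that $\tau(p_{ii})=c$ and $\tau(q_{ii})=d$ for all $i$, where $c<d$. Put
\[
P=\diag(P_1,\dots,P_m),\qquad U=\diag(U_1,\dots,U_m).
\]
By \eqref{eq:P}, $PpP=cP$ and $Pq^\perp P=(1-d)P$. Thus $\|Pp\|^2\leq c$ and
$\|Pq^\perp\|^2\leq1-d$. By \eqref{eq:U}, $P^\perp\leq U^*PU$. Represent
$M_m(\cQ)$ faithfully on a Hilbert space. For a unit vector $\xi$ in the range
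of $p$,
\[
\sqrt{1-c}\;\leq\;\|P^\perp\xi\|\;\leq\;\|PU\xi\|\;\leq\;\sqrt{1-d}+\|qU\xi\| .
\]
So $qU$ is bounded below on the range of $p$, and $pU^*qUp+p^\perp$ is
invertible. The same then holds with some unitary $w\in M_m(A)$ in place of
$U$. Taking the inverse in $pM_m(A)p$, the element $v=qwp\,(pw^*qwp)^{-1/2}$
satisfies $v^*v=p$ and $vv^*\leq q$.
\end{proof}

\section{Ideal structure}\label{sec:ideal}

\subsection{The quotient by $I$}

\begin{lem}\label{lem:quotient}
We have $p_\alpha\in I$ if and only if $\alpha\notin V_\geq$. The span of the
$p_\gamma$ with $\gamma\in V_\geq$ maps isomorphically onto $\cS/I$, and part
(2) of Theorem \ref{thm:A} holds.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:law} to $\Delta_\alpha=\sum_{s(\e)=\alpha}Y_\e Y_\e^*\in I$,
for which $b=\sigma(\alpha)$. If $\alpha\notin V_\geq$, then $\Delta_\alpha$ is
invertible in $p_\alpha\cS p_\alpha$, so $p_\alpha\in I$. If
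$\alpha\in V_\geq$, it is not invertible there, so some state $\omega$ of $\cS$
has $\omega(p_\alpha)=1$ and $\omega(\Delta_\alpha)=0$. Then
$\omega(Y_\e Y_\e^*)=0$ for every $\e$. By the Cauchy--Schwarz inequality,
$\omega$ kills every nonempty product of the $Y_\e$, and hence $I$. Thus
$p_\alpha\notin I$. Since $\cS=I+\cC$, the description of $\cS/I$ follows.

For $\gamma\in V_>$, the point $0$ is isolated in the spectrum of
$\Delta_\gamma$. Its spectral projection $r_\gamma\leq p_\gamma$ lies in $\cS$,
has trace $\mu(\gamma)-\sigma(\gamma)$, and satisfies
$p_\gamma-r_\gamma\in I$. We have $r_\gamma Y_\e=0$ for all $\e$, and so also
$Y_\e r_\gamma=0$. Hence $r_\gamma$ is central, $r_\gamma I=0$, and
$r_\gamma\cS=\C r_\gamma$. Put $z=1-\sum_{\gamma\in V_>}r_\gamma$ and
$\cI=z\cS$. This gives the direct sum decomposition, with $I\subset\cI$ and
$\cI/I\cong\C^{V_=}$.

By Lemma \ref{lem:law}, $z$ is the support projection of
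$\sum_\alpha\Delta_\alpha\in I$. So $z$ lies in the strong closure of $I$,
which therefore equals that of $\cI$. A unit of $I$ must then be $z$. Thus $I$
is unital exactly when $I=\cI$, that is, when $V_=$ is empty.
\end{proof}

\subsection{The corner at an edge}

\begin{lem}\label{lem:corner}
Every edge $e$ has an endpoint $\alpha$ such that $A=p_\alpha\cS p_\alpha$,
with $\tau=\Tr/\mu(\alpha)$, satisfies the hypotheses of Theorem \ref{thm:B}
for some $B\subset p_\alpha\cM p_\alpha$.
\end{lem}

\begin{proof}
Some endpoint of $e$ meets another edge. So we can choose an orientation $\e$
of $e$, from $\alpha$ to $\beta$, such that $\mu(\alpha)\leq\mu(\beta)$, and
such that $\alpha$ meets another edge if equality holds. Write $p=p_\alpha$
and $Y=Y_\e$, and let $\cM_1,\cM_2$ be the free pair associated with $e$.

\emph{The two factors.} By Lemma \ref{lem:law}, the law of $YY^*$ in $(A,\tau)$
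has no atoms. Its distribution function $G$ is thus continuous, and
$u=\exp(2\pi iG(YY^*))$ is a Haar unitary of $A$. If $e$ is a loop, put
$B_1=C^*(p,Y)$ and $v=p$. Otherwise put $B_1=C^*(p,YY^*)$, and let
$Y=(YY^*)^{1/2}v$ be the polar decomposition in $\cM_1$, so that $vv^*=p$ and
$v^*v\leq p_\beta$. In both cases $u\in B_1$ and $Y\in B_1v$, and
\[
D=\cC+\operatorname{span}\{v,v^*,v^*v\}
\]
is a C$^*$-subalgebra of $\cM_1$ with $pDp=\C p$. Define
\[
B_2=p\,C^*(D,\cM_2)\,p,\qquad B=C^*(B_1,B_2).
\]
We have $\cS\subset C^*(B_1,D,\cM_2)$ and $B_1=pB_1p$. It follows that
$A\subset B$.

\emph{Freeness.} Let $x\in B_1$ have trace zero, and let $d,d'\in D$. For every
vertex $\gamma$,
\[
\Tr(p_\gamma dxd')=\Tr(x\cdot pd'p_\gamma dp)=0,
\]
because $pDp=\C p$. Thus $E(dxd')=0$. Also because $pDp=\C p$, the trace-zero
part of $B_2$ is the closed span of the compressions by $p$ of reduced words in
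$(D,\cM_2)$. Substitute such elements for the $y_i$ in a reduced word
$x_0y_1x_1\cdots y_kx_k$ in $(B_1,B_2)$. Each interior $x_i$ merges with its
two neighbors from $D$ into a letter $dx_id'$ of $\cM_1$ with expectation zero.
The result is a reduced word in $(\cM_1,\cM_2)$, so it has trace zero. Hence
$B_1$ and $B_2$ are free.

\emph{A non-scalar element of $A\cap B_2$.} If another edge has an orientation
$\e'$ starting at $\alpha$, take $Y_{\e'}Y_{\e'}^*$, which is not a scalar by
Lemma \ref{lem:law}. If not, then $\mu(\alpha)<\mu(\beta)$. Hence $YY^*$ is
invertible in $A$ and $v\in\cS$. Choose an orientation $\e'$ of another edge
starting at $\beta$, and put $y=Y_{\e'}Y_{\e'}^*-E(Y_{\e'}Y_{\e'}^*)\neq0$.
Then $vyv^*\in A\cap B_2$ is a reduced word in $(\cM_1,\cM_2)$, so it has trace
zero. It is nonzero, since $E(v^*v)=\frac{\mu(\alpha)}{\mu(\beta)}p_\beta$ and
freeness give
\[
\Tr\big((vyv^*)^2\big)=\Tr(v^*v\,y\,v^*v\,y)
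=\frac{\mu(\alpha)^2}{\mu(\beta)^2}\Tr(y^2)>0 .\qedhere
\]
\end{proof}

\subsection{Proof of the structure theorem}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For an edge $e$, let $J_e$ be the closed ideal generated by the projection
$p_\alpha$ of Lemma \ref{lem:corner}. It contains $Y_\e$ for each orientation
$\e$ of $e$. It is simple, since its full corner $p_\alpha\cS p_\alpha$ is
simple by Theorem \ref{thm:B}. If edges $e$ and $e'$ share a vertex, orient
them so that $\e\e'$ is a path. The element $Y_\e Y_{\e'}\in J_e\cap J_{e'}$ is
nonzero, because $Y_\e Y_{\e'}t(\e')$ has a nonzero component along $\e\e'$.
Hence $J_e=J_{e'}$. As $\Gamma$ is connected, all the $J_e$ coincide. This
simple ideal contains $I\neq0$, so it equals $I$.

Thus $I$ is simple and contains some $p_\alpha$. Lemma \ref{lem:quotient} now
gives the opening assertions and part (2).

Fix $p=p_\alpha$ and $A=p\cS p$ as in Lemma \ref{lem:corner}. Then $A$ is a
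full corner of the separable algebra $I$. By Theorem \ref{thm:B}(1), a tracial
state $\omega$ of $I$ restricts to a multiple of $\Tr$ on $A$. Since
$\omega(xpy)=\omega(pyxp)$ for $x,y\in I$, and the elements $xpy$ span a dense
subspace, $\omega$ is the normalization of $\Tr|_I$.

By Brown's theorem \cite{Bro}, a full corner of a separable C$^*$-algebra is
stably isomorphic to it, and the inclusion induces an isomorphism of ordered
$K_0$-groups. By \cite[Theorem 3.6]{Rie}, a C$^*$-algebra has stable rank one
if and only if its stabilization does. So $I$ has stable rank one by Theorem
\ref{thm:B}(2), which completes part (1). By Theorem \ref{thm:B}(3), every
element of $K_0(A)$ with positive trace is the class of a projection.
Conversely, nonzero projections have positive trace. This identifies
$K_0(I)^+$.

By Lemma \ref{lem:quotient}, the extension $0\to I\to\cS\to\C^{V_\geq}\to0$
splits. So $K_*(I)$ is the kernel of $K_*(\cS)\to K_*(\C^{V_\geq})$. By Lemma
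\ref{lem:K}, $K_1(\cS)=0$ and the $[p_\alpha]$, $\alpha\in V$, form a basis of
$K_0(\cS)$. The quotient map kills $[p_\alpha]$ for $\alpha\notin V_\geq$ and
sends the remaining classes to a basis. This completes part (3).

Finally, $I\neq0$, and $I=\cS$ exactly when $V_\geq$ is empty. The last
assertion follows.
\end{proof}

\end{document}
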